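# Saturated Hyperreal Lines, Complete Hyperreal Lines and Ultrapowers

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every hyperreal line is a limit of ultrapowers of the real line. We ask when a single ultrapower is enough, and show that: (1) if $\theta$ is a Laver-indestructible supercompact cardinal, then the hyperreal line of every $2^{2^\theta}$-saturated nonstandard universe, of any size, is an ultrapower of $\mathbb R$; (2) relative to a measurable cardinal, $ZFC+GCH$ does not decide whether a proper ultrapower of $\mathbb R$ can be Scott complete.

*Mathematics Subject Classification:* 03H05, 03C20, 03E55, 12J15.

# 0 Introduction

Keisler and Leth [KL] asked which kinds of cuts must occur in a nonstandard universe. Jin [J] proved that type two cuts always occur, and that bad cuts occur under the $\aleph_1$-isomorphism property. Each question of this kind has two versions, one for arbitrary saturated universes and one for ultrapowers. Keisler [K] showed that every elementary extension of a full structure is a limit ultrapower. A limit ultrapower can be built step by step to avoid a given kind of cut. An ultrapower must contain the class of every function on its index set, and is much harder to control. This paper compares the two versions.

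A nonstandard universe is a bounded elementary embedding $*$ of a superstructure $V(S)$, where $\mathbb R\subseteq S$, as in [CK, §4.4]. It is $\kappa$-saturated if every family of fewer than $\kappa$ internal sets with the finite intersection property has a common point. For a set $X\in V(S)$ we say that ${}^*X$ *is an ultrapower* if there are an ultrafilter $D$ on a set $I$ and a bijection from $X^I/D$ onto ${}^*X$ which carries $R^I/D$ to ${}^*R$ for every finitary relation $R$ on $X$.

The classical test case is Zakon's question [Z] whether a hyperreal line can be complete. An ordered field is *(Scott) complete* if it is not a proper dense subfield of an ordered field. Equivalently, every Dedekind cut whose two sides come arbitrarily close is given by a point. An ordered field has the *$\lambda$-Bolzano–Weierstrass property* if it has cofinality $\lambda$ and every bounded $\lambda$-sequence has a convergent $\lambda$-subsequence. Such a field is complete, since its Cauchy $\lambda$-sequences converge.

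Keisler and Schmerl [KS] proved that if $\kappa<\lambda$ are uncountable regular cardinals and $\beta^\alpha<\lambda$ for all $\alpha<\kappa$ and $\beta<\lambda$, then ${}^*\mathbb R$ has the $\lambda$-Bolzano–Weierstrass property in some $\kappa$-saturated universe. In that case ${}^*\mathbb N$ is *$\lambda$-Archimedean*: it has size $\lambda$, and its proper initial segments are smaller. They asked whether an ultrapower can have even this weaker property. Jin and Shelah [JS] used large cardinals to construct such ultrapowers, as well as ultrapowers of singular and of inaccessible size. Their paper is the closest to ours. Without $GCH$, complete ultrapowers over $\omega$ are known to be consistent; see [DH], where this is expressed in terms of cut points. See [DW] and [O] for related work on completeness.

In §1 we show that, under the main hypothesis of [JS], *every* sufficiently saturated hyperreal line is an ultrapower. The isomorphism can include the internal sets of integers. So every behavior of cuts which occurs in a sufficiently saturated universe occurs in an ultrapower.

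In §2 we turn to $GCH$. Two known theorems quickly imply that no proper ultrapower of $\mathbb R$ is complete if $V=L$. Hence no amount of saturation gives the conclusion of §1 in $ZFC$. Then, from one measurable cardinal, we obtain a model of $GCH$ with an inaccessible $\theta$ such that every $\theta$-saturated hyperreal line of size at most $\theta^+$ is an ultrapower. One of these has the $\theta^+$-Bolzano–Weierstrass property. As far as we know, no model of $GCH$ with a complete proper ultrapower of $\mathbb R$ was known before.

We write $card(A)$ for the external cardinality of $A$. The *full structure* on $A$ has a symbol for every element, relation and function on $A$. If $\mathfrak N$ is an elementary extension of it, then $R^{\mathfrak N}$ is the interpretation of $R$. We call $\mathfrak N$ *$\mu$-compact* if it realizes every finitely satisfiable set of fewer than $\mu$ formulas with parameters. We write $Fn(a,X,\delta)$ for the set of partial functions from $a$ to $X$ of size less than $\delta$, ordered by extension. A supercompact $\theta$ is *Laver-indestructible* if it remains supercompact after every $\theta$-directed closed forcing. Any supercompact cardinal can be made so by forcing [L]. See [C] for the facts about forcing and embeddings used below.

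# 1 Saturated Hyperreal Lines Are Ultrapowers

Fix a nonstandard universe and an infinite set $X\in V(S)$. Name countably many distinct elements of $X$ by $0,1,2,\ldots$.

Let $\mathcal F$ be a set of functions from a set $I$ to $X$. A map $e:\mathcal F\to{}^*X$ is an *evaluation* if for every $R\subseteq X^k$ and all $f_1,\ldots,f_k\in\mathcal F$,
$$(\forall i\in I)\,R(f_1(i),\ldots,f_k(i))\ \longrightarrow\ {}^*R(e(f_1),\ldots,e(f_k)).$$

**Lemma 1** *If there is an evaluation from $X^I$ onto ${}^*X$, then ${}^*X$ is an ultrapower by an ultrafilter on $I$.*

**Proof:** Let $\chi_Y$ be the characteristic function of $Y\subseteq I$, and let $D=\{Y:e(\chi_Y)={}^*1\}$. Applying the definition to relations on $\{0,1\}$ shows that $D$ is an ultrafilter.

Given $R$ and $f_1,\ldots,f_k$, let $Y=\{i:R(f_1(i),\ldots,f_k(i))\}$. The relation "$u=1$ iff $R(v_1,\ldots,v_k)$" holds everywhere of $\chi_Y,f_1,\ldots,f_k$. Hence $Y\in D$ iff ${}^*R(e(f_1),\ldots,e(f_k))$. This includes the case where $R$ is equality, so $e$ induces the required bijection. $\square$

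We shall need nonstandard elements of sets much larger than $V(S)$. The next lemma supplies them without enlarging ${}^*X$.

**Lemma 2** *Let $\mu>2^{2^{card(X)}}$ be regular, and suppose the universe is $2^{<\mu}$-saturated. For every set $A\supseteq X$, the full structure on $A$ has a $\mu$-compact elementary extension $\mathfrak N$ such that $X^{\mathfrak N}={}^*X$ and $R^{\mathfrak N}={}^*R$ for every relation $R$ on $X$.*

**Proof:** Let $J$ be the set of finite subsets of $\mu$. Let $E$ be an ultrafilter on $J$ containing $\{i:\xi\in i\}$ for each $\xi<\mu$. Call a function of $i\in J$ *simple* if, for some $\rho<\mu$, it depends only on $i\cap\rho$. Let
$$Z=X\cup\bigcup_{k\geqslant1}\mathcal P(X^k).$$
We code tuples as functions, so that $Z\in V(S)$.

There are at most $2^{<\mu}$ simple functions $g:J\to Z$, and fewer than $\mu$ relations on $Z$. By a recursion of length at most $2^{<\mu}$, choose $\varepsilon(g)\in{}^*Z$ for each such $g$ so that, for every relation $R$ on $Z$,
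$$\{i:R(g_1(i),\ldots,g_k(i))\}\in E\ \longrightarrow\ {}^*R(\varepsilon(g_1),\ldots,\varepsilon(g_k)).\tag{1}$$
At each step the new value must lie in fewer than $2^{<\mu}$ internal sets. These have the finite intersection property, by (1) for the earlier functions applied to projections of relations. So saturation provides the value.

By (1) and transfer, $\varepsilon$ sends the constant function with value $R$ to ${}^*R$. It also commutes with Boolean operations on $\mathcal P(X^k)$, and with inverse images under maps $X^k\to X^l$.

A *term* is a pair $(\varphi,m)$, where $m\in{}^*X$ and $\varphi:J\times X\to A$ is such that $i\mapsto\varphi(i,\cdot)$ is simple. Given terms $t_l=(\varphi_l,m_l)$ for $1\leqslant l\leqslant k$, and $R\subseteq A^k$, let
$$g(i)=\{(v_1,\ldots,v_k)\in X^k:R(\varphi_1(i,v_1),\ldots,\varphi_k(i,v_k))\}.$$
Declare $R(t_1,\ldots,t_k)$ true iff $(m_1,\ldots,m_k)\in\varepsilon(g)$. By the preceding paragraph, this respects Boolean operations and the permutation, repetition and addition of variables.

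For $F:A^k\to A$, take a bijection $p:X^k\to X$ and put
$$\varphi(i,p(v_1,\ldots,v_k))=F(\varphi_1(i,v_1),\ldots,\varphi_k(i,v_k)).$$
The term $t=(\varphi,{}^*p(m_1,\ldots,m_k))$ satisfies $t=F(t_1,\ldots,t_k)$. The full structure has Skolem functions. Hence the terms modulo equality form an elementary extension $\mathfrak N$, in which constant $\varphi$'s represent the elements of $A$.

Identify $m\in{}^*X$ with the term $((i,v)\mapsto v,\ m)$. On these terms each relation $R$ on $X$ is interpreted as ${}^*R$. Any element of $X^{\mathfrak N}$ has a representative $(\varphi,m)$ in which $\varphi$ takes values in $X$. Let $g(i)$ be the graph of $\varphi(i,\cdot)$. Then $\varepsilon(g)$ is an internal function from ${}^*X$ to ${}^*X$, and $(\varphi,m)$ equals its value at $m$. So $X^{\mathfrak N}={}^*X$.

Finally, let $\Sigma(u)$ be a finitely satisfiable set of fewer than $\mu$ formulas. Choose $\rho<\mu$ and terms $(\varphi_\xi,m_\xi)$, $\xi<\rho$, which include a solution of each finite subset of $\Sigma$. Fix a bijection $p:X^2\to X$ and define
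$$\Phi(i,p(n,v))=\varphi_\xi(i,v)\quad\text{if }\xi\in i\cap\rho\text{ and }n=card(i\cap\xi).$$
Let $\Phi$ be $0$ elsewhere. Since $\mu$ is regular, $i\mapsto\Phi(i,\cdot)$ is simple. Put $n_\xi=\varepsilon(i\mapsto card(i\cap\xi))$. By (1),
$$\mathfrak N\models(\varphi_\xi,m_\xi)=(\Phi,{}^*p(n_\xi,m_\xi)).$$
So every finite subset of $\Sigma$ has a solution of the form $(\Phi,m)$. For each $\psi\in\Sigma$, the set of $m\in{}^*X$ such that $(\Phi,m)$ satisfies $\psi$ is internal, being a section of some $\varepsilon(g)$. By saturation these sets have a common point $m$. Then $(\Phi,m)$ realizes $\Sigma$. $\square$

**Theorem 3** *Let $\theta$ be a Laver-indestructible supercompact cardinal. In every $2^{2^\theta}$-saturated nonstandard universe, ${}^*X$ is an ultrapower for every infinite $X\in V(S)$ with $card(X)<\theta$. In particular, ${}^*\mathbb R$ is an ultrapower.*

**Proof:** Write ${}^*X=\{m_\zeta:\zeta<\kappa\}$, where $\kappa\geqslant\theta$. Let $I=X^\kappa$, and let $\pi_\zeta:I\to X$ be the $\zeta$-th projection. Let $\mathcal F$ be the set of functions from $I$ to $X$ which depend on at most $\theta$ coordinates. We first reduce arbitrary functions on $I$ to members of $\mathcal F$, and then evaluate the members of $\mathcal F$.

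**Claim 3.1** There are $\theta$-complete ultrafilters $W_x$ on $I$, for $x\in I$, such that

(a) $\{y\in I:y(\zeta)=x(\zeta)\}\in W_x$ for every $\zeta<\kappa$;

(b) for each $Y\subseteq I$ there is $a\in[\kappa]^{\leqslant\theta}$ such that the truth of $Y\in W_x$ depends only on $x\restriction a$.

Proof of Claim 3.1: Here we may regard $X$ as a cardinal below $\theta$ which carries an abelian group structure with identity $0$. Let $P=Fn(\kappa,X,\theta)$, and let $B$ be its Boolean completion. The forcing $P$ is $\theta$-directed closed and has the $\theta^+$-chain condition.

Let $G\subseteq P$ be generic. Any fewer than $\theta$ members of $G$ have a union which belongs to $P$. So in $V[G]$ the sets $\{y\in I:p\subseteq y\}$, $p\in G$, generate a proper $\theta$-complete filter on the ground model set $I$. As $\theta$ is still supercompact, this filter extends to a $\theta$-complete ultrafilter. Back in $V$, fix a name $\dot W$ for such an ultrafilter, and put
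$$h(Y)=[\![\check Y\in\dot W]\!].$$
Then $h:\mathcal P(I)\to B$ preserves complements and meets of fewer than $\theta$ sets. Also $p\leqslant h(\{y:p\subseteq y\})$ for each $p\in P$.

Next let $\nu=2^{card(P)}$. Take $j:V\to M$ with critical point $\theta$, such that $j(\theta)>\nu$ and $M$ is closed under $\nu$-sequences. The constant function $0$ on $j''\kappa$ belongs to $j(P)$. In $M$ the forcing $j(P)$ is $j(\theta)$-closed. So this function has an extension $q$ which lies in $j(\Delta)$ for every dense open $\Delta\subseteq P$. Then
$$U=\{b\in B:q\leqslant j(b)\}$$
is a $\theta$-complete ultrafilter on $B$. It contains every condition $\{(\zeta,0)\}$.

For $x\in I$, the map $p\mapsto p-x\restriction dom(p)$ induces an automorphism $\tau_x$ of $B$. Define
$$W_x=\{Y\subseteq I:\tau_x(h(Y))\in U\}.$$
This is a $\theta$-complete ultrafilter. It satisfies (a) because $\tau_x$ sends $\{(\zeta,x(\zeta))\}$ to $\{(\zeta,0)\}$. For (b), write $h(Y)$ as the join of an antichain in $P$, and let $a$ be the union of the domains of its members. Then $card(a)\leqslant\theta$, and $\tau_x(h(Y))$ depends only on $x\restriction a$.

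**Claim 3.2** There is an evaluation $e_0:\mathcal F\to{}^*X$ with $e_0(\pi_\zeta)=m_\zeta$ for all $\zeta<\kappa$.

Proof of Claim 3.2: Apply Lemma 2 with $\mu=(2^\theta)^+$ and $A=X\cup Fn(\kappa,X,\theta^+)$. Restrictions and values of functions below are computed in the resulting $\mathfrak N$. Along a well-ordering of $[\kappa]^{\leqslant\theta}$ we choose $x_a\in(X^a)^{\mathfrak N}$ so that
$$x_a(\zeta)=m_\zeta\ \text{ for }\zeta\in a,\qquad x_a\restriction(a\cap b)=x_b\restriction(a\cap b)\ \text{ for all earlier }b.$$
If $b$ and $b'$ are earlier and $a\cap b=a\cap b'$, then by induction they impose the same requirement on $x_a$. So there are at most $2^\theta$ requirements, however large $\kappa$ is. Any finitely many of them can be met, by transferring the fact that finitely many pairwise compatible partial functions have a common extension. Hence $x_a$ exists by $\mu$-compactness.

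For $F\in\mathcal F$, choose $a\in[\kappa]^{\leqslant\theta}$ and $F_a:X^a\to X$ with $F(y)=F_a(y\restriction a)$. Put
$$e_0(F)=F_a^{\mathfrak N}(x_a).$$
This does not depend on $a$, because $x_{a\cup b}$ extends both $x_a$ and $x_b$. A single $a$ serves for any finitely many members of $\mathcal F$, so $e_0$ is an evaluation by elementarity. Clearly $e_0(\pi_\zeta)=m_\zeta$.

We now finish the proof. Given $f:I\to X$ and $x\in I$, let $\tilde f(x)$ be the unique $v\in X$ with $f^{-1}(v)\in W_x$. It exists because $card(X)<\theta$. Applying Claim 3.1(b) to each set $f^{-1}(v)$ gives $\tilde f\in\mathcal F$. Claim 3.1(a) gives $\tilde\pi_\zeta=\pi_\zeta$.

For any $f_1,\ldots,f_k$ and $x$, there is $y\in I$ with $f_l(y)=\tilde f_l(x)$ for all $l$. So a relation which holds everywhere of $f_1,\ldots,f_k$ also holds everywhere of $\tilde f_1,\ldots,\tilde f_k$. Therefore $e(f)=e_0(\tilde f)$ is an evaluation on all of $X^I$. It is onto because $e(\pi_\zeta)=m_\zeta$. Now apply Lemma 1. $\square$

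**Corollary 4** *Let $\theta$ be as in Theorem 3. For every $2^{2^\theta}$-saturated nonstandard universe there is an ultrapower universe with an isomorphic hyperreal line, such that the isomorphism preserves internal sets of integers, Loeb measure on each hyperfinite time line, and the classes of type two, bad and very bad cuts of [KL].*

**Proof:** Apply Theorem 3 to $X=\mathbb R\cup\mathcal P(\mathbb N)$, and take the bounded ultrapower of $V(S)$ by the resulting ultrafilter. All the listed notions are determined by the arithmetic of ${}^*\mathbb N$, its internal subsets and their internal cardinalities. These are given by relations on $X$. $\square$

**Remarks:** (1) The homomorphism $h$ comes from the argument used in [JS] to obtain a quotient of a power set with a dense $\theta$-free subalgebra. Translating one ultrafilter by all elements of a product group is a device used to embed $P$-spaces in extremally disconnected spaces; see [DM].

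(2) If $card(S)<\theta$, then Theorem 3 applies to every level $V_n(S)$. The ultrafilter depends on $n$. We have not proved that one ultrafilter works for all levels at once.

# 2 Complete Ultrapowers and GCH

For the negative direction we use two published theorems.

* Donder [D]: if $V=L$, then every uniform ultrafilter on an infinite cardinal is regular.
* Kennedy and Shelah [KeS]: assume $2^\kappa=\kappa^+$ and the transfer principle $\langle\aleph_0,\aleph_1\rangle\to\langle\kappa,\kappa^+\rangle$. If $D$ is a regular ultrafilter on $\kappa$, then elementarily equivalent structures of size at most $\kappa^+$ in a countable language have isomorphic ultrapowers by $D$.

Both hypotheses of the second theorem hold for every infinite $\kappa$ in $L$, the transfer principle by results of Chang and Jensen.

**Theorem 5** *Assume $V=L$. Then no proper ultrapower of $\mathbb R$ is complete. For every $\kappa$ there is a $\kappa$-saturated nonstandard universe whose hyperreal line is not isomorphic, even as an ordered field, to an ultrapower of $\mathbb R$.*

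**Proof:** A proper ultrapower can be written as $\mathbb R^\kappa/D$ with $D$ uniform on an infinite $\kappa$. Let $\mathbb A$ be the field of real algebraic numbers. It is elementarily equivalent to $\mathbb R$, so the two theorems give $\mathbb R^\kappa/D\cong\mathbb A^\kappa/D$. But $\mathbb A^\kappa/D$ is a proper dense subfield of $\mathbb R^\kappa/D$, so it is not complete. The second assertion follows from the theorem of Keisler and Schmerl quoted in §0. $\square$

Theorem 3 cannot give the opposite answer under $GCH$, because $GCH$ fails below a Laver-indestructible supercompact cardinal. We use a weaker hypothesis instead. Call $\theta$ *suitable* if it is Mahlo and there are functions $\pi_\zeta:\theta\to\mathbb R$, for $\zeta<\theta^+$, such that $Fn(\theta^+,\mathbb R,\theta)$ forces the following, where $g:\theta^+\to\mathbb R$ is the generic function.

> There is an ultrafilter $W$ on $\mathcal P(\theta)\cap V$ which is $\theta$-complete for sequences in $V$ and contains $\{\alpha:\pi_\zeta(\alpha)=g(\zeta)\}$ for every $\zeta<\theta^+$.

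The next lemma is a standard lifting argument of the kind introduced by Kunen and Paris [KP] and by Silver.

**Lemma 6** *If $GCH$ holds and $\theta$ is measurable, then in some forcing extension $GCH$ holds and $\theta$ is suitable.*

**Proof:** Let $j:V_0\to M$ be the ultrapower of the ground model by a normal measure on $\theta$. Let $Q$ be the Easton support iteration of length $\theta$ which forces with $Fn(\alpha^+,\mathbb R,\alpha)$ at each inaccessible $\alpha$, adding a function $g_\alpha$. Let $H\subseteq Q$ be generic and let $V=V_0[H]$. The iteration adds no reals, has the $\theta$-chain condition, and preserves cofinalities and $GCH$. So $\theta$ remains Mahlo.

Let $g$ be generic over $V$ for $P=Fn(\theta^+,\mathbb R,\theta)$. We have $j(Q)\cong Q*\dot P*\dot T$. Since $Q*\dot P$ has the $\theta^+$-chain condition, $M[H][g]$ is closed under $\theta$-sequences in $V[g]$. So the tail $T$ is $\theta^+$-closed in $V[g]$. Its maximal antichains in $M[H][g]$ number at most $card(j(\theta))=\theta^+$. Hence $V[g]$ contains a filter $H'\subseteq T$ generic over $M[H][g]$, and $j$ lifts to
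$$j:V\to M[H][g][H'].$$

For each $\zeta<\theta^+$ fix $c_\zeta\in V_0$ with $j(c_\zeta)(\theta)=\zeta$. In $V$, put $\pi_\zeta(\alpha)=g_\alpha(c_\zeta(\alpha))$ when this is defined, and $\pi_\zeta(\alpha)=0$ otherwise. These functions do not depend on $g$, and $j(\pi_\zeta)(\theta)=g(\zeta)$. Since $j$ fixes every real, $W=\{Y\in\mathcal P(\theta)\cap V:\theta\in j(Y)\}$ is as required. $\square$

**Theorem 7** *Let $\theta$ be suitable. In every $\theta$-saturated nonstandard universe with $card({}^*\mathbb R)\leqslant\theta^+$, the hyperreal line is an ultrapower by an ultrafilter on $\theta$.*

**Proof:** Let $\lambda=\theta^+$ and $P=Fn(\lambda,\mathbb R,\theta)$. Write ${}^*\mathbb R=\{m_\zeta:\zeta<\lambda\}$. Apply Lemma 2 with $X=\mathbb R$, $\mu=\theta$ and $A=\mathbb R\cup P$ to obtain $\mathfrak N$. We shall construct a set $G\subseteq P^{\mathfrak N}$ such that

(i) any two members of $G$ are compatible in $\mathfrak N$;

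(ii) for each $\zeta<\lambda$, some $x\in G$ has $x(\zeta)=m_\zeta$;

(iii) $G$ meets $\Delta^{\mathfrak N}$ for every dense open $\Delta\subseteq P$.

Fix surjections $s_\zeta:\theta\to\zeta$ for $0<\zeta<\lambda$, and a large regular $\chi$. For an inaccessible $\delta<\theta$, a *$\delta$-model* is an elementary submodel $K$ of $H(\chi)$ of size $\delta$ such that $K$ contains $\theta$ and $\langle s_\zeta:0<\zeta<\lambda\rangle$, $K$ is closed under sequences of length less than $\delta$, and $K\cap\theta=\delta$. Because $\theta$ is Mahlo, every element of $H(\chi)$ belongs to a $\delta$-model for some $\delta$.

Let $\mathcal A_\delta$ be the family of nonempty initial segments of the sets $K\cap\lambda$, where $K$ is a $\delta$-model. By elementarity,
$$a\cap\zeta=s_\zeta''\delta\qquad\text{whenever }a\in\mathcal A_\delta\text{ and }0<\zeta\in a.\tag{2}$$
The *height* of $a$ is the least $\xi$ with $a\subseteq\xi$.

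**Claim 7.1** $\mathcal A_\delta$ has at most one member of each height $\xi$.

Proof of Claim 7.1: If $\xi$ is a successor, use (2) at the largest element. Suppose $\xi$ is a limit and $a=K\cap\xi$ has height $\xi$. If $cf(\xi)<\delta$, then $\xi\in K$ by the closure of $K$, so $a=s_\xi''\delta$. Otherwise $cf(\xi)=\delta$, and $a$ is cofinal in $\xi$ and closed under suprema of $\omega$-sequences. Two such sets have a cofinal intersection, so they are equal by (2).

Write $a(\xi,\delta)$ for this member when it exists.

**Claim 7.2** For all pairs $(\xi,\delta)$ such that $a=a(\xi,\delta)$ exists, one can choose $x(\xi,\delta)\in(\mathbb R^a)^{\mathfrak N}$ so that, in $\mathfrak N$:

(a) $x(\xi,\delta)$ has value $m_\zeta$ at every $\zeta\in a$;

(b) the chosen functions are pairwise compatible;

(c) $x(\xi,\delta)$ extends a member of $\Delta^{\mathfrak N}$ for every dense $\Delta\subseteq Fn(a,\mathbb R,\delta)$.

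Proof of Claim 7.2: We use recursion on $(\xi,\delta)$ in lexicographic order. Let $a=a(\xi,\delta)$. Each nonempty proper initial segment $b$ of $a$ belongs to $\mathcal A_\delta$ and has smaller height. Write $x_b$ for the function already chosen for $b$ and $\delta$, and let $x_\emptyset$ be the empty function.

Consider the following requirements on $x\in(\mathbb R^a)^{\mathfrak N}$: the conditions (a) and (c), together with

(b1) $x$ extends $x_b$ for every proper initial segment $b$ of $a$;

(b2) $x$ is compatible with each $x(\xi,\delta')$, $\delta'<\delta$.

These imply compatibility with all earlier functions. Indeed, if $a'$ has height below $\xi$, then $a\cap a'$ is contained in a proper initial segment $b$ of $a$, and $x_b$ is compatible with any function already chosen on $a'$.

There are at most $2^\delta<\theta$ requirements. So it suffices to satisfy finitely many of them. Let $b$ be the largest initial segment mentioned in the given instances of (b1), or $\emptyset$ if there is none. Let $c$ consist of the points of $a\smallsetminus b$ which are mentioned in the instances of (a), or belong to a set $a(\xi,\delta')$ mentioned in the instances of (b2). Then $card(c)<\delta$.

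By (a) and (b) for the earlier functions, some $y_*\in(\mathbb R^c)^{\mathfrak N}$ agrees with all the mentioned values and functions. Every extension of $x_b\cup y_*$ in $(\mathbb R^a)^{\mathfrak N}$ satisfies the given instances of (a), (b1) and (b2).

The given instances of (c) follow from a single instance, for a dense open set $\Delta$. For each standard $y\in\mathbb R^c$, the set
$$\Delta_y=\{p\restriction b:p\in\Delta\text{ and }y\subseteq p\}$$
is dense in $Fn(b,\mathbb R,\delta)$. Since $\delta$ is inaccessible, there are fewer than $\delta$ such $y$. The forcing $Fn(b,\mathbb R,\delta)$ is $\delta$-closed. So the set $\Delta'$ of conditions which extend a member of every $\Delta_y$ is dense. By the definition of $\Delta'$:

> If $u\in\mathbb R^b$ extends a member of $\Delta'$ and $y\in\mathbb R^c$, then $u\cup y$ has an extension in $\mathbb R^a$ which extends a member of $\Delta$.

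This statement holds in $\mathfrak N$ too. It applies to $u=x_b$ and $y=y_*$, by (c) for $x_b$, or trivially if $b=\emptyset$. Hence the requirements are finitely satisfiable, and $\theta$-compactness gives $x(\xi,\delta)$.

Let $G$ be the set of all $x(\xi,\delta)$. Conditions (i) and (ii) follow from (b) and (a). For (iii), choose a $\delta$-model $K$ with $\Delta\in K$, and let $a=K\cap\lambda$. Then $P\cap K=Fn(a,\mathbb R,\delta)$, and $\Delta\cap K$ is dense in this set. By (c), the function chosen for $a$ and $\delta$ extends a member of $(\Delta\cap K)^{\mathfrak N}$. It belongs to $P^{\mathfrak N}$ because $card(a)<\theta$. As $\Delta$ is open, it belongs to $\Delta^{\mathfrak N}$.

Now let $\langle\pi_\zeta:\zeta<\lambda\rangle$ and a name $\dot W$ witness that $\theta$ is suitable. For $f:\theta\to\mathbb R$, let $\Delta_f$ be the set of $p\in P$ such that, for some real $v$,
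$$p\Vdash f^{-1}(v)\in\dot W.$$
Write $\hat f(p)$ for this unique $v$. The set $\Delta_f$ is dense and open because $card(\mathbb R)<\theta$. Define
$$e(f)=\hat f^{\,\mathfrak N}(x),\qquad\text{where }x\in G\cap\Delta_f^{\mathfrak N}.$$
Compatible members of $\Delta_f$ have the same value under $\hat f$. So $e(f)$ is a well-defined element of ${}^*\mathbb R$, by (i) and (iii).

Suppose $R$ holds everywhere of $f_1,\ldots,f_k$. Then $R(\hat f_1(p),\ldots,\hat f_k(p))$ holds for every $p$ in the dense open set $\Delta_{f_1}\cap\cdots\cap\Delta_{f_k}$. By (iii) and elementarity, ${}^*R(e(f_1),\ldots,e(f_k))$. So $e$ is an evaluation.

Finally, if $p\in\Delta_{\pi_\zeta}$ is compatible with $q$ and $\zeta\in dom(q)$, then $\hat\pi_\zeta(p)=q(\zeta)$. Transferring this statement and using (i) and (ii), we get $e(\pi_\zeta)=m_\zeta$. Thus $e$ is onto, and Lemma 1 applies. $\square$

The next lemma is a case of the theorem of Keisler and Schmerl. We include a proof because we also need the bound on the size.

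**Lemma 8** *Let $\theta$ be inaccessible and $\lambda=\theta^+$. There is a $\theta$-saturated nonstandard universe in which ${}^*\mathbb R$ has size $\lambda$ and has the $\lambda$-Bolzano–Weierstrass property.*

**Proof:** Fix a nonprincipal ultrafilter $U$ on $\mathbb N$. Form the bounded iterated ultrapower $\mathfrak B$ of $V(\mathbb R)$ along $\lambda$. Its elements are represented by functions of finitely many variables $n_{\xi_1},\ldots,n_{\xi_k}\in\mathbb N$, where $\xi_1<\cdots<\xi_k<\lambda$. Truth is decided by the quantifiers "for $U$-almost all $n_{\xi_1},\ldots,$ for $U$-almost all $n_{\xi_k}$", in this order.

For $\xi\leqslant\lambda$, let $F_\xi$ be the field of those reals of $\mathfrak B$ which use only variables with index below $\xi$. These fields form a continuous increasing chain, and $card(F_\xi)\leqslant\theta$ for $\xi<\lambda$. For each $\xi<\lambda$:

(a) some element of $F_{\xi+1}$ exceeds all of $F_\xi$;

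(b) if $x\in F_\lambda$ and $|x|$ is bounded by an element of $F_\xi$, then there is $y\in F_\xi$ with $|x-y|<\epsilon$ for every positive $\epsilon\in F_\xi$.

For (a) take $n_\xi$. For (b), choose a representative of $x$ which obeys the bound everywhere, and take its iterated $U$-limit in the variables with index at least $\xi$.

Take a large $H(\chi)$ containing $\mathfrak B$. Build a continuous elementary chain of length $\theta$ over it. At step $\alpha$, take an ultrapower by a countably incomplete good ultrafilter on $\max(card(\alpha),\omega)$. Let $j:H(\chi)\to\mathfrak M$ be the embedding into the union. Then $\mathfrak M$ is $\theta$-saturated (see [CK, §6.1]). Induction along the chain gives two further facts:

* every $\mathfrak M$-element of $j(A)$ lies in $j(A_0)$ for some $A_0\subseteq A$ of size less than $\theta$;
* if $card(A)\leqslant\theta$, then $j(A)$ has at most $\theta$ elements in $\mathfrak M$.

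The union of the images under $j$ of the finite levels of $\mathfrak B$ is a bounded elementary extension of $V(\mathbb R)$. It collapses to a $\theta$-saturated nonstandard universe.

Let $G_\xi$ be the field of $\mathfrak M$-elements of $j(F_\xi)$, so that ${}^*\mathbb R=G_\lambda$. These fields satisfy (a) and (b) by elementarity. By the two facts above, $card(G_\xi)\leqslant\theta$ for $\xi<\lambda$, and $G_\delta=\bigcup_{\xi<\delta}G_\xi$ whenever $cf(\delta)\geqslant\theta$. In particular, ${}^*\mathbb R$ has size and cofinality $\lambda$.

Let $\langle x_\delta:\delta<\lambda\rangle$ be a bounded sequence in ${}^*\mathbb R$. For each sufficiently large $\delta$ of cofinality $\theta$, use (b) to choose $y_\delta\in G_\delta$ such that $|x_\delta-y_\delta|$ is below every positive element of $G_\delta$. Each $y_\delta$ lies in some $G_\xi$ with $\xi<\delta$. By Fodor's lemma and $card(G_\xi)<\lambda$, the sequence $y_\delta$ has a constant value $y$ on a stationary set $C$. Every positive hyperreal belongs to all sufficiently late $G_\delta$. So $\langle x_\delta:\delta\in C\rangle$ converges to $y$. $\square$

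**Corollary 9** *If a measurable cardinal is consistent with $ZFC$, then the statement "some proper ultrapower of $\mathbb R$ is complete" is independent of $ZFC+GCH$. Moreover, $GCH$ is then consistent with an ultrafilter $D$ on an inaccessible $\theta$ such that $\mathbb R^\theta/D$ is $\theta$-saturated and has the $\theta^+$-Bolzano–Weierstrass property.*

**Proof:** The statement fails in $L$ by Theorem 5. By Silver's theorem, $GCH$ holds in the canonical inner model with a measurable cardinal. Apply Lemma 6 to that model. In the extension, apply Theorem 7 to the universe given by Lemma 8. $\square$

**Remarks:** (1) For this $D$, the ultrapower $\mathbb N^\theta/D$ is $\theta^+$-Archimedean. So a positive answer to the question of Keisler and Schmerl is compatible with $GCH$.

(2) The proof of Theorem 5 shows that, under $GCH$, an ultrafilter on a regular cardinal which gives a complete proper ultrapower cannot be regular. We have not determined the exact consistency strength of the conclusions of Theorem 3 and Corollary 9.
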